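\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\X}{\mathbb{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Lf}{\mathsf{L}_{\mathrm{fin}}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\tl}{\mathsf{t}}
\newcommand{\oo}{\mathsf{o}}
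\newcommand{\cc}{\mathsf{c}}

\begin{document}

\title[Logics bounding the fmp and Kripke completeness]{On logics bounding the finite model property and Kripke completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Kripke incomplete superintuitionistic logic that has no maximal extension without the finite model property and no maximal Kripke incomplete extension. We also show that maximal Kripke incomplete superintuitionistic logics exist.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Heyting algebra} is a bounded distributive lattice with an operation $\to$ such that $b\to c$ is the largest element whose meet with $b$ lies below $c$. The varieties of Heyting algebras correspond, in an order reversing way, to the \emph{superintuitionistic logics} (si-logics), that is, to the sets of formulas that contain intuitionistic logic and are closed under modus ponens and substitution \cite{CZ}.

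An si-logic is \emph{Kripke complete} when it is the logic of a class of posets. It has the \emph{finite model property} (fmp) when these posets can be taken finite. Both properties can fail \cite{Jankov,Shehtman}, and a classical way to study such a failure is to look for its borderline cases. In the terminology of \cite{Schumm,Kracht}, a logic \emph{bounds} a property when it lacks the property but all its proper extensions have it. The property is \emph{bounded} when every logic lacking it has an extension that bounds it. A bounded property comes with a criterion: it holds in all the extensions of a logic $\LL$ iff no logic bounding it contains $\LL$. For instance, tabularity is bounded, and exactly three si-logics bound it \cite{Maksimova}, \cite[Ch.\ 12]{CZ}.

Logics bounding the fmp go back to the work of Kuznetsov and Ger\v{c}iu \cite{KG}. Ger\v{c}iu determined the only one that extends their logic $\mathsf{KG}$ (see \cite{BBdJ}), and Kracht constructed further examples \cite{Kracht}. To the best of our knowledge, however, it has remained open whether the fmp and Kripke completeness are bounded. The parallel question for local tabularity is \cite[Prob.\ 12.1]{CZ}. We show that neither of the two properties is bounded.

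\begin{Theorem}\label{Thm:A}
There is a Kripke incomplete si-logic $\LL$ such that every extension of $\LL$ without the fmp has a proper extension that is Kripke incomplete.
\end{Theorem}

\noindent It follows that no property which is implied by the fmp and implies Kripke completeness is bounded. The same holds for normal modal logics (Corollary \ref{Cor:modal}). The reason is not a complete lack of borderline cases. The following appears to be the first example of an si-logic bounding Kripke completeness.

\begin{Theorem}\label{Thm:B}
There is a Kripke incomplete si-logic whose proper extensions are all Kripke complete.
\end{Theorem}

Two ingredients of our spaces are borrowed. Martins and Moraschini \cite{MM} used compactified stacks of crowns, with extra layers that turn an identification of points into a total collapse by means of $\alpha$ and $\beta$-reductions. Our ladders are a three-stranded variant of this device. The ascending chain placed below a ladder, and the way it is used to exclude Kripke frames, come from Fine \cite{Fine} and Shehtman \cite{Shehtman}. The main new step is to build the ladder from a recurrent word, chosen so that all the extensions of the resulting logic can be controlled.

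\section{Esakia spaces}

We refer to \cite{Esakia,Bez,CZ} for the material in this section. An \emph{Esakia space} is a compact ordered space $\X$ in which the downset of each clopen set is clopen, and $x\nleq y$ implies that some clopen upset contains $x$ and omits $y$. Its clopen upsets form a Heyting algebra $\X^\ast$, and every Heyting algebra arises in this way. Principal upsets of $\X$ are closed, and nonempty closed sets have maximal elements. An \emph{E-subspace} is a closed upset. Every clopen upset of an E-subspace is the trace of a clopen upset of $\X$. A map $f$ between posets is a \emph{p-morphism} when $f[\up x]=\up f(x)$ for all $x$, and an \emph{Esakia morphism} is a continuous p-morphism.

A \emph{frame} is either a poset (a \emph{Kripke frame}) or an Esakia space. A \emph{model} is a frame with a \emph{valuation}, which assigns an upset to each of finitely many variables. On an Esakia space these upsets must be clopen. We write $\Log$ for the logic of a frame or of an algebra. The logic of a frame is valid in its upsets and p-morphic images (respectively, in its E-subspaces and images under Esakia morphisms). We need the following converse, due to Jankov \cite[Sec.\ 3.3]{Bez}.

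\begin{Theorem}\label{Thm:Jankov}
If a finite rooted poset validates $\Log\X$, where $\X$ is an Esakia space, then it is the image of an E-subspace of $\X$ under an Esakia morphism.
\end{Theorem}

An si-logic is \emph{locally tabular} when its variety is locally finite. Such logics have the fmp. The next result is the dual form of \cite[Thm.\ 4.3]{BM}.

\begin{Theorem}\label{Thm:lf}
If an si-logic is not locally tabular, then for some $n$ it is valid in arbitrarily large finite rooted posets whose algebras of upsets are $n$-generated.
\end{Theorem}

Fix a model. The \emph{color} of a point is the set of variables true at it. Let $\Sigma$ be a set of formulas in the variables of the model that contains these variables and is closed under subformulas. The \emph{type} $\tp(x)$ is the set of members of $\Sigma$ true at $x$, and $\tp^+(x)$ is the set of those true at every $z>x$. An implication $\gamma\to\delta\in\Sigma$ belongs to $\tp(x)$ iff it belongs to $\tp^+(x)$ and $\gamma\in\tp(x)$ implies $\delta\in\tp(x)$. Thus an induction on formulas yields the following form of $\alpha$ and $\beta$-reductions.

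\begin{Lemma}\label{Lem:red}
Let $x$ and $y$ have the same color. If $\tp^+(x)=\tp(y)$ or $\tp^+(x)=\tp^+(y)$, then $\tp(x)=\tp(y)$.
\end{Lemma}

When $\Sigma$ consists of all the formulas in the variables of the model, we call $\tp(x)$ the \emph{theory} of $x$. We write $x\sqsubseteq y$ when the theory of $x$ is included in that of $y$, and $x\equiv y$ when the theories coincide. Here $x$ and $y$ may belong to different models with the same variables. A \emph{class} is an equivalence class of $\equiv$ in a given model, and a point is \emph{solitary} when its class is a singleton. The next facts are standard \cite[Ch.\ 3]{Bez}.

\begin{Lemma}\label{Lem:theories}
Let $y$ be a point of a model on an Esakia space $\X$.
\begin{enumerate}[\normalfont(i)]
\item If $y\sqsubseteq z$, then $y\leq y'\equiv z$ for some $y'$.
\item Classes are closed. The values of the variables generate $\X^\ast$ iff all points are solitary.
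\item If $\up y$ meets finitely many classes, there is a formula $\psi_y$ (the \emph{de Jongh formula} of $y$) that depends only on the theory of $y$ and has the following property. In every model with the same variables, $\psi_y$ is false at a point $x$ iff $x\leq x'\equiv y$ for some $x'$.
\item Once the variables and a bound on the number of classes meeting $\up y$ are fixed, there are only finitely many possibilities for the theory of $y$.
\end{enumerate}
\end{Lemma}

\noindent In particular, if $y$ is solitary and $\up y$ is finite, then in the given model $\psi_y$ is false exactly on $\down y$.

\section{Introducing the ladders}

We work with finite or infinite words $w=w_1w_2\dots$ over the alphabet
\[
\{\ee,\tl_0,\tl_1,\tl_2,\oo,\cc\}.
\]
The letters $\oo$ and $\cc$ are matched as opening and closing brackets. A finite word is \emph{balanced} when all its brackets are matched. A finite word $u$ \emph{recurs} in an infinite word $w$ when, for some $\lambda$, every factor of $w$ of length $\lambda$ contains $u$.

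\begin{Definition}
Let $w$ be a word in which every $\cc$ is matched. The \emph{ladder} $P(w)$ consists of a point $\top$, of \emph{rungs} $x_{k,a}$ for $0\leq k\leq|w|$ and $a\in\{0,1,2\}$, and of a \emph{tooth} $d_k$ for every $k$ such that $w_k=\oo$. Its order is generated by the following pairs:
\begin{enumerate}[\normalfont(i)]
\item $x_{0,a}<\top$;
\item $x_{k,a}<x_{k-1,b}$, provided that $a\ne b$ or $w_k=\tl_a$;
\item $d_k<x_{k-1,b}$ for all $b$;
\item $x_{k,a}<d_l$ for all $a$, provided that $w_k=\cc$ is matched with $w_l=\oo$.
\end{enumerate}
In case (iv) we say that $d_l$ is \emph{closed} at $k$. The \emph{level} $\lev(z)$ of a point $z$ is $k$ for $x_{k,a}$ and $d_k$, and $-1$ for $\top$.
\end{Definition}

\begin{figure}[h]
\begin{tikzpicture}[scale=0.85]
\foreach \s in {0,4,8}{
 \foreach \a in {0,1,2}{\fill (\s+\a,1.2) circle (2pt); \fill (\s+\a,0) circle (2pt);}
 \draw (\s,0)--(\s+1,1.2)--(\s+2,0)--(\s,1.2)--(\s+1,0)--(\s+2,1.2)--cycle;}
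\draw (4,0)--(4,1.2);
\fill (11.3,0) circle (2pt) node[right]{$d_k$};
\draw (11.3,0)--(8,1.2) (11.3,0)--(9,1.2) (11.3,0)--(10,1.2);
\node at (1,-0.6){$w_k=\ee$}; \node at (5,-0.6){$w_k=\tl_0$}; \node at (9.5,-0.6){$w_k=\oo$};
\end{tikzpicture}
\caption{The points of level $k$ below the rungs of level $k-1$.}
\end{figure}

Every point of level $k\geq1$ lies below at least two rungs of level $k-1$, and every rung of level $k-1$ lies above at least two rungs of level $k$. This gives the following facts for $0\leq k\leq|w|$.
\begin{enumerate}[\normalfont(L1)]
\item Every point of level $\geq k+2$ lies below all the rungs of level $k$.
\item If $\lev(z)\leq k$ and $z<z'$, then $z'$ lies above at least two rungs of level $k$.
\end{enumerate}

\begin{Lemma}\label{Lem:factor}
Let $u=w_{l+1}\dots w_{l+m}$ be balanced, and let $U$ be the upset of $P(w)$ generated by the rungs of level $l+m$. There is a surjective p-morphism $U\to P(u)$ that sends all the points of level $<l$ to $\top$.
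\end{Lemma}

\begin{proof}
Send $x_{l+k,a}$ to $x_{k,a}$ for $k\geq0$, send $d_{l+k}$ to $d_k$ for $k\geq1$, and send the other points to $\top$. As $u$ is balanced, the teeth closed at $l+1,\dots,l+m$ are exactly the teeth of these levels. So the map is a surjective p-morphism.
\end{proof}

Let $R_0:=\tl_0\tl_0\tl_1\tl_2$. An infinite word is \emph{suitable} when every $\cc$ in it is matched, infinitely many occurrences of $\oo$ are unmatched, $\oo\cc$ is not a factor, and $R_0$ recurs. Until the end of Section \ref{Sec:recover}, we fix a suitable word $w$. Let $y_0,y_1,\dots$ be the teeth of $P(w)$ that are never closed, listed by increasing level, and put $k_j:=\lev(y_j)-1$. Each $y_j$ is minimal in $P(w)$.

\begin{Definition}
The space $\X=\X(w)$ is obtained by adding to $P(w)$ a chain
\[
r_0<r_1<r_2<\dots<\infty.
\]
We place $\infty$ below all the points of $P(w)$ except the $y_j$, and we let $r_i<y_j$ iff $i\leq j$. Every point other than $\infty$ is isolated, and the neighborhoods of $\infty$ are the cofinite sets containing it.
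\end{Definition}

\begin{Proposition}
$\X$ is an Esakia space with root $r_0$.
\end{Proposition}

\begin{proof}
The space is compact. Its clopen sets are the finite sets omitting $\infty$ and their complements. For $z\ne\infty$ the set $\down z$ is clopen: it is finite and omits $\infty$ when $z$ is some $y_j$ or $r_j$, and otherwise it is cofinite by (L1) and contains $\infty$. Hence downsets of clopen sets are clopen. Suppose that $z\nleq z'$. If $z'\ne\infty$, the complement of $\down z'$ separates the two points. If $z'=\infty$, then $z\in P(w)$ and the finite set $\up z$ does.
\end{proof}

Consider a model on $\X$ and a set $\Sigma$ as in Lemma \ref{Lem:red}. A level $k\geq0$ is called
\begin{itemize}
\item \emph{$\Sigma$-free} when the types of its three rungs are pairwise incomparable;
\item \emph{$\Sigma$-critical} when it is $\Sigma$-free and $w_{k+1}\ne\cc$;
\item \emph{$\Sigma$-flat} when its three rungs have the same type, called the \emph{type of the level};
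\item \emph{plain} when $k\geq1$ and the six rungs of levels $k-1$ and $k$ have the same color;
\item \emph{$\Sigma$-calm} when it is plain and the level $k-1$ is $\Sigma$-flat.
\end{itemize}
We drop the prefix when $\Sigma$ consists of all the formulas in the variables of the model. By Lemma \ref{Lem:red}, every $\Sigma$-calm level is $\Sigma$-flat. The next two lemmas show that no identification occurs after a critical level, whereas the ladder collapses as long as there is no critical level.

\begin{Lemma}\label{Lem:rigid}
If the level $k$ is critical, then every point of $P(w)$ of level $>k$ is solitary.
\end{Lemma}

\begin{proof}
Call a level $l$ \emph{good} when it is free and none of its rungs is equivalent to a tooth closed at $l+1$. The level $k$ is good. Let $l$ be good, and put
\[
J(z):=\{b: z\sqsubseteq x_{l,b}\}.
\]
By Lemma \ref{Lem:theories}(i), $b\in J(z)$ iff some $z'\geq z$ is equivalent to $x_{l,b}$. By (L2) and freeness, no point strictly above a point of level $\leq l$ is equivalent to a rung of level $l$. Hence $|J(z)|\leq1$ when $\lev(z)\leq l$.

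Now let $\lev(z)=l+1$. The point $z$ lies below two rungs of level $l$, so it is not equivalent to any rung of that level. Neither is a tooth closed at $l+1$, because $l$ is good. Therefore $J(z)=\{b:z<x_{l,b}\}$. These sets have at least two elements, and they are distinct for distinct points of level $l+1$. Consequently, no point of level $l+1$ is equivalent to another point of level $\leq l+1$. Together with Lemma \ref{Lem:theories}(i), this shows that $l+1$ is good.

By induction, no point of level $>k$ is equivalent to another point of $P(w)$. It follows that the upset of each point outside $P(w)$ meets infinitely many classes. By Lemma \ref{Lem:theories}(i), such a point is not equivalent to any point of $P(w)$.
\end{proof}

\begin{Lemma}\label{Lem:collapse}
For every $n$ there is $c(n)\in\N$ with the following property, for all models on $\X$ with at most $n$ variables and all $\Sigma$. If $I\subseteq\N$ is an interval in which no level, except possibly the greatest one, is $\Sigma$-critical, then at most $c(n)$ levels in $I$ are not $\Sigma$-calm.
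\end{Lemma}

\begin{proof}
We begin with the role of $R_0$.

\begin{Claim}
If $w_{l+1}\dots w_{l+4}=R_0$, the levels $l+1,\dots,l+4$ are plain, and $l$ is not $\Sigma$-free, then $l+4$ is $\Sigma$-flat.
\end{Claim}

\begin{proof}[Proof of the Claim]
Call $b$ \emph{redundant} at $k$ when $\tp(x_{k,a})\subseteq\tp(x_{k,b})$ for some $a\ne b$. Suppose that $k+1$ is plain, $w_{k+1}=\tl_a$, and $b\neq a$ is redundant at $k$. Then $\tp^+(x_{k+1,b})$ and $\tp^+(x_{k+1,a})$ are both the intersection of the three types of level $k$. By Lemma \ref{Lem:red},
\begin{equation}\label{Eq:merge}
\tp(x_{k+1,b})=\tp(x_{k+1,a}).
\end{equation}

First we show that some $b\ne0$ is redundant at $l+1$. If some $b\ne0$ is redundant at $l$, this follows from \eqref{Eq:merge}. Otherwise $\tp(x_{l,a})\subseteq\tp(x_{l,0})$ for some $a\ne0$. Let $b$ be the third index. Then $\tp^+(x_{l+1,b})=\tp(x_{l,a})$, whence $\tp(x_{l+1,b})=\tp(x_{l,a})\supseteq\tp(x_{l+1,0})$, as desired.

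We now apply \eqref{Eq:merge} three times. The second letter $\tl_0$ makes $0$ redundant at $l+2$. The letter $\tl_1$ makes both $0$ and $1$ redundant at $l+3$. Lastly, the letter $\tl_2$ makes $l+4$ $\Sigma$-flat.
\end{proof}

Suppose that a variable first fails at a rung of level $l$. By (L1), it fails at all the rungs of level $\geq l+2$. Hence at most $3n$ positive levels are not plain. Choose $\lambda$ such that every factor of $w$ of length $\lambda$ contains $R_0$. Suppose that $k-\lambda-1$ and $k$ belong to $I$ and that $k-\lambda,\dots,k$ are plain. The Claim applies to an occurrence of $R_0$ in $w_{k-\lambda}\dots w_{k-1}$. As flatness propagates along plain levels, $k$ is $\Sigma$-calm. Thus we can take $c(n):=(3n+1)(\lambda+1)$.
\end{proof}

For $z\in P(w)$, let $h(z)$ be the largest size of a $\sqsubseteq$-chain of classes whose least element is the class of $z$. By Lemma \ref{Lem:theories}(i), it depends only on the theory of $z$.

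\begin{Lemma}\label{Lem:bound}
For every $n$ there is $b(n)\in\N$ such that the following holds for all models on $\X$ with $n$ variables.
\begin{enumerate}[\normalfont(i)]
\item If there is no critical level, then there are at most $b(n)$ classes.
\item If $K$ is the least critical level, then the points of level $\leq K$ meet at most $b(n)$ classes. Moreover, there is $H\leq b(n)$ such that $h(z)\leq H+1$ when $\lev(z)\leq K+1$, and $h(z)=H+\lev(z)-K$ when $\lev(z)\geq K+2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $I$ be $\N$ in case (i) and $\{0,\dots,K\}$ in case (ii). By Lemma \ref{Lem:collapse}, $I$ splits into at most $c(n)$ single levels and at most $c(n)$ runs of consecutive calm levels. A single level contributes at most four classes.

Consider a run starting at $l+1$, and suppose that the points of level $\leq l$ meet $s$ classes. The level $l$ and the levels of the run are flat, and their rungs have a common color. By Lemma \ref{Lem:red}, a level $k$ of the run has the same theory as $k-1$, unless a tooth $d_m$ with $x_{k-1,0}\not\sqsubseteq d_m$ is closed at $k$. This exception cannot occur for $m>l$. For in that case $d_m$ lies between two rungs of the common color, whence $d_m\equiv x_{m-1,0}\sqsupseteq x_{k-1,0}$. Moreover, each class of teeth of level $\leq l$ causes at most one exception. Hence the rungs under consideration meet at most $s+1$ classes. The class of a tooth of the run is determined by its color and by the theory of the preceding level. So the run contributes at most $(2^n+1)(s+1)$ classes.

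It follows that $\top$ and the points whose level is in $I$ meet at most $b'$ classes, where $b'$ depends only on $n$ and $w$. Put $b(n):=2b'+n+1$.

(i): Classes are closed and $\infty$ is in the closure of $P(w)$, so $\infty$ contributes no new class. By Lemma \ref{Lem:red}, $r_j\equiv r_{j+1}$ unless their colors differ or $r_{j+1}\not\sqsubseteq y_j$. The first happens for at most $n$ indices. The second happens only if no later $y_{j'}$ is equivalent to $y_j$, hence for at most $b'$ indices. This gives the bound.

(ii): Let $H\leq b'$ be the largest value of $h$ on the rungs of level $K$. If $\lev(z)\leq K$ and $z<z'$, then (L2) and freeness give $h(z')<H$. Hence $h(z)\leq H$. A point $z$ of level $>K$ is solitary by Lemma \ref{Lem:rigid}, whence $h(z)=1+\max\{h(z'):z<z'\}$. By induction, $h(z)\leq H+\lev(z)-K$. When $\lev(z)\geq K+2$ equality holds, because $z$ is joined to each rung of level $K$ by a chain that meets all the intermediate levels.
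\end{proof}

\section{Recovering a valuation}\label{Sec:recover}

For $N\in\N$, let $v_N$ be the valuation of the variables $p_0,p_1,p_2$ on $\X$ defined by
\[
v_N(p_a):=X\smallsetminus\down x_{k_N,a}.
\]
Under $v_N$, the level $k_N$ is critical, and all the points of level $\leq k_N$ other than the three rungs of level $k_N$ are equivalent to $\top$. In particular, $y_j\equiv\top$ for $j<N$. By Lemma \ref{Lem:red}, this implies $r_0\equiv\dots\equiv r_N$. Let $T_N$ be the common theory of these points. Moreover, let $\A_N$ be the subalgebra of $\X^\ast$ generated by the sets $v_N(p_a)$, and let $\LL_N:=\Log\A_N$. By Lemma \ref{Lem:rigid}, the algebra $\A_N$ is infinite. So $\LL_N$ is an extension of $\Log\X$ that is not locally tabular.

\begin{Definition}
A formula $\varphi$ \emph{recovers} $T_N$ when there is a finite set $S$ of substitutions, each sending $p_0,p_1,p_2$ to formulas in the variables of $\varphi$, with the following property. Whenever $\varphi$ is false at a point $z$ of a model on $\X$, there is $\sigma\in S$ such that
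\begin{equation}\label{Eq:recover}
T_N=\{\gamma(p_0,p_1,p_2):\sigma(\gamma)\text{ is true at }z\}.
\end{equation}
\end{Definition}

\begin{Proposition}\label{Prop:recover}
Suppose that $\varphi$ recovers $T_N$. Then every extension of $\Log\X$ that omits $\varphi$ is contained in $\LL_N$ and is Kripke incomplete.
\end{Proposition}

\begin{proof}
We first extend \eqref{Eq:recover} to other frames.

\begin{Claim}\label{Claim:transfer}
If a frame validates $\Log\X$ and refutes $\varphi$, then it has a point whose theory under some valuation is $T_N$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Let $\varphi$ be false at a point $z$ of a model on this frame. It suffices to show that \eqref{Eq:recover} holds at $z$ for some $\sigma\in S$. If not, choose for each $\sigma\in S$ a formula $\gamma_\sigma$ that belongs to exactly one side of \eqref{Eq:recover}. Then
\[
\bigwedge_{\gamma_\sigma\notin T_N}\sigma(\gamma_\sigma)\;\to\;\Big(\varphi\vee\bigvee_{\gamma_\sigma\in T_N}\sigma(\gamma_\sigma)\Big)
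\]
is false at $z$. But this formula is valid in $\X$. Indeed, at a point of $\X$ where $\varphi$ is false, the substitution given by \eqref{Eq:recover} makes the antecedent false or the consequent true. This is a contradiction.
\end{proof}

Let $\LL'\supseteq\Log\X$ omit $\varphi$, and take an Esakia space whose logic is $\LL'$. A formula outside $\LL_N$ has a substitution instance in $p_0,p_1,p_2$ that is false somewhere under $v_N$, and hence at $r_0$. By Claim \ref{Claim:transfer}, this instance is not in $\LL'$. Therefore $\LL'\subseteq\LL_N$.

It remains to show that no Kripke frame validates $\Log\X$ and refutes $\varphi$. Let $M$ be the poset consisting of a bottom, a top, and four pairwise incomparable atoms between them.

\begin{Claim}\label{Claim:M}
$M$ does not validate $\Log\X$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Otherwise, Theorem \ref{Thm:Jankov} gives an Esakia morphism $f$ from an E-subspace of $\X$ onto $M$. Let $z$ be maximal among the points sent to the bottom. Then $z\ne\infty$, because the rungs lie above $\infty$ and converge to it. Hence $\up z\smallsetminus\{z\}$ is generated by at most three points, none of which is sent to the bottom. Thus $f[\up z]$ contains at most three atoms, a contradiction.
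\end{proof}

Suppose that such a Kripke frame exists. By Claim \ref{Claim:transfer}, it has a point $z$ with theory $T_N$ in some model. For $j\geq N$, let $\psi_j$ be the de Jongh formula of $y_j$ under $v_N$. By Lemma \ref{Lem:rigid}, under $v_N$ it is false exactly on $\down y_j=\{y_j,r_0,\dots,r_j\}$. Hence $\psi_j\notin T_N$ and
\begin{equation}\label{Eq:comb}
\psi_k\to(\psi_i\vee\psi_j)\in T_N\quad\text{whenever }N\leq i<j<k.
\end{equation}
For $x\geq z$, let $I(x)$ be the set of all $j\geq N$ such that $\psi_j$ is false at $x$. Define $f\colon\up z\to M$ by sending $x$ to the top if $I(x)=\emptyset$, to the atom with index $j\bmod 4$ if $I(x)=\{j\}$, and to the bottom otherwise. This map is order preserving and sends $z$ to the bottom.

If $j\in I(x)$, there is $x'\geq x$ equivalent to $y_j$, whence $I(x')=\{j\}$. In turn, $\psi_\top$ is false at $x'$. So there is $x''\geq x'$ equivalent to $\top$, whence $I(x'')=\emptyset$. Lastly, if $|I(x)|\geq2$, then $I(x)$ is cofinite by \eqref{Eq:comb}. It follows that $f$ is a surjective p-morphism, contradicting Claim \ref{Claim:M}.
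\end{proof}

\section{A combinatorial lemma}

We now define the word used in Theorem \ref{Thm:A}. Starting from $R_0$, we construct balanced words $R_m$ and $G_m$ by recursion. Given $R_m$, let
\[
G_m:=R_m\,\ee\,R_m\,(\ee\,R_m)^{m+1}.
\]
The last $m+1$ displayed occurrences of $\ee$ are the \emph{holes} of $G_m$. A \emph{variant} of $G_m$ is obtained by replacing exactly one hole with one of the letters $\tl_a$. An \emph{$m$-approximant} is a word
\begin{equation}\label{Eq:approx}
(\ee\,G_0)\cdots(\ee\,G_{i-1})\;(\oo\,G_i')\cdots(\oo\,G_m')\;(\cc\,R_m)^{m-i+1},
\end{equation}
where $0\leq i\leq m$ and each $G_j'$ is a variant of $G_j$. It is balanced. Let $u_1,\dots,u_s$ list all the $m$-approximants, and put
\[
R_{m+1}:=R_m\,\tl_0\,R_m\,u_1\cdots u_s.
\]
Finally, let
\[
\Omega:=\oo\,G_0\;\oo\,G_1\;\oo\,G_2\cdots.
\]
The unmatched occurrences of $\oo$ in $\Omega$ are exactly the displayed ones. Two words of the same length are \emph{similar} when their letters from $\{\tl_0,\tl_1,\tl_2\}$ occupy the same set of positions.

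\begin{Lemma}\label{Lem:word}
The following hold.
\begin{enumerate}[\normalfont(i)]
\item $\Omega$ is suitable, and every approximant recurs in $\Omega$.
\item No matched occurrence of $\oo$ in $\Omega$ is immediately followed by a word similar to some $G_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Fix $k$. Let $W$ be the set of concatenations, possibly empty, of words of the form $sR_k$ with $|s|\leq1+\sum_{j<k}(1+|G_j|)$. We show by induction that $R_m\in R_kW$ for every $m\geq k$. This is clear for $m=k$. If it holds for $R_k,\dots,R_m$, then $G_k,\dots,G_m$ and their variants belong to $R_kW$. Hence every $m$-approximant belongs to $W$, and so $R_{m+1}\in R_kW$.

Consequently, $\Omega$ is an infinite concatenation of words $sR_k$ with $s$ of bounded length. Thus every $R_k$ recurs in $\Omega$. So does every $m$-approximant, being a factor of $R_{m+1}$. As each $\oo$ is followed by $R_0$, the word $\Omega$ is suitable.

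(ii): A matched $\oo$ lies in a copy of some $R_m$. By induction on $m$, it is immediately followed by a variant $G_i'$ of some $G_i$. If $i=j$, then at the altered hole $G_i'$ has a letter $\tl_a$, while $G_j$ has $\ee$. If $i<j$, then $G_i'$ begins with $R_i\ee$, while $G_j$ begins with $R_i\tl_0$. If $i>j$, then $G_i'$ begins with $R_j\tl_0$, while $G_j$ begins with $R_j\ee$. In each case similarity fails at a position common to the two words.
\end{proof}

\section{The main result}

In this section $\X:=\X(\Omega)$, so that $G_j$ occupies the positions $k_j+2,\dots,k_{j+1}$. Put
\[
\LL:=\Log\X\qquad\text{and}\qquad\Lf:=\Log P(\Omega).
\]
The principal upsets of $P(\Omega)$ are finite E-subspaces of $\X$. Hence $\Lf$ has the fmp and contains $\LL$. We shall prove the following more precise version of Theorem \ref{Thm:A}.

\begin{Theorem}\label{Thm:main}
We have $\LL\subsetneq\Lf$. Every extension $\LL'$ of $\LL$ is locally tabular, or equal to $\Lf$, or properly contained in $\Lf$. In the last case $\LL'$ is Kripke incomplete, and $\LL'\subsetneq\LL_N\subsetneq\Lf$ for some $N$.
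\end{Theorem}

The proof consists of three propositions.

\begin{Proposition}\label{Prop:prelocal}
Every extension $\LL'$ of $\LL$ that is not locally tabular is contained in $\Lf$.
\end{Proposition}

\begin{proof}
Every principal upset $\up z$ of $P(\Omega)$ is also a principal upset of $P(u)$ for some approximant $u$. Indeed, in \eqref{Eq:approx} it suffices to choose $i$ so that $z=y_i$, or else so that $\lev(z)\leq k_i$ when $z$ is none of the $y_j$. Thus it is enough to show that $P(u)$ validates $\LL'$ for each approximant $u$.

By Lemma \ref{Lem:word}(i), there is $\lambda$ such that every factor of $\Omega$ of length $\lambda$ contains $u$. By Theorem \ref{Thm:lf}, there are $n$ and a finite rooted poset $F$ validating $\LL'$ such that its algebra of upsets is $n$-generated and
\[
|F|\geq b(n)+4(\lambda+3).
\]
Theorem \ref{Thm:Jankov} yields a point $z\in X$ and a surjective Esakia morphism $f\colon\up z\to F$. Pull the $n$ generators back along $f$, and extend them to clopen upsets of $\X$. In the resulting model, two points of $\up z$ are equivalent iff they have the same image under $f$.

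By Lemma \ref{Lem:bound}(i), there is a least critical level $K$. As $\up z$ meets finitely many classes, Lemma \ref{Lem:rigid} implies $z\in P(\Omega)$. Each level has at most four points, so Lemma \ref{Lem:bound}(ii) gives $\lev(z)\geq K+\lambda+3$. Hence $u$ occupies positions $l+1,\dots,l+|u|$ for some $l>K$ with $l+|u|\leq\lev(z)-2$.

Let $g\colon U\to P(u)$ be the p-morphism given by Lemma \ref{Lem:factor}. By (L1), $U\subseteq\up z$. The points of level $\geq l$ are solitary, and $g$ sends the other points to $\top$. So $g$ is constant on the fibers of $f$, and it induces a p-morphism from the upset $f[U]$ of $F$ onto $P(u)$. Therefore $P(u)$ validates $\LL'$.
\end{proof}

The next result explains the role of the holes. A formula of bounded size cannot distinguish a late block $G_j$ from all its variants.

\begin{Proposition}\label{Prop:key}
Let $\varphi\in\Lf$, and let $N$ be the number of its subformulas. Then $\varphi$ belongs to $\LL_N$ and recovers $T_N$.
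\end{Proposition}

\begin{proof}
Let $\Sigma$ be the set of subformulas of $\varphi$, and let $v$ be a valuation of its variables on $\X$ under which $\varphi$ is false at a point $z$. As $\varphi\in\Lf$, we have $z\notin P(\Omega)$. The set of points where $\varphi$ is false is open, so $z\ne\infty$ as well. Thus $z=r_i$ for some $i$. Call a hole of a block $G_j$ of $\Omega$ \emph{loose} when it is at a position $k$ such that the level $k-1$ is not $\Sigma$-free.

\begin{Claim}\label{Claim:loose}
There is $j\geq i$ such that $G_j$ has no loose hole.
\end{Claim}

\begin{proof}[Proof of the Claim]
Suppose the contrary. For each $j\geq i$, choose a hole of $G_j$, at a position $k$, and distinct indices $a,b$ such that $\tp(x_{k-1,a})\subseteq\tp(x_{k-1,b})$. Let $G_j'$ be the variant with $\tl_b$ in this hole. This change adds to the ladder the pair $x_{k,b}<x_{k-1,b}$. Since $x_{k,b}<x_{k-1,a}$, we have
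\begin{equation}\label{Eq:edge}
\tp(x_{k,b})\subseteq\tp(x_{k-1,b}).
\end{equation}

The set of points with the same type as $\infty$ is open, hence cofinite. Choose $m\geq i$ so that it contains $r_m,r_{m+1},\dots$ and all the points of level $>k_m$. Let $u$ be the approximant \eqref{Eq:approx} determined by $i$, $m$ and the chosen variants. The points of $P(u)$ of level $\leq k_{m+1}$ are those of $P(\Omega)$ without $y_0,\dots,y_{i-1}$, and their order is enlarged by the pairs just described. The remaining levels form blocks $\cc R_m$, whose initial letters close $y_m,y_{m-1},\dots,y_i$ in this order.

Define $g\colon P(u)\to X$ as the identity on the points of level $\leq k_{m+1}$, and by $g(q):=r_j$ for all $q$ in the block that closes $y_j$. We shall verify two conditions:
\begin{enumerate}[\normalfont(a)]
\item if $q\leq q'$, then $\tp(g(q))\subseteq\tp(g(q'))$;
\item if $g(q)\leq x$, there is $q'\geq q$ such that $\tp(g(q'))=\tp(x)$.
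\end{enumerate}

It suffices to check (a) on the generating pairs of $P(u)$. For the added pairs it is \eqref{Eq:edge}. For all the others, $g(q)\leq g(q')$.

Condition (b) is clear when $\lev(q)\leq k_{m+1}$. Suppose then that $g(q)=r_j$. If $x\in P(\Omega)$ has level $\leq k_m$, then either $x$ lies above a rung of level $k_m$, or $x=y_{j'}$ with $j\leq j'<m$. In both cases $q\leq x$ in $P(u)$, so we take $q':=x$. If $x=r_{j'}$ with $j\leq j'\leq m$, then some $q'\geq q$ lies in the block that closes $y_{j'}$. Every other $x\geq r_j$ has the same type as $r_m$, so the previous case applies.

Make a variable true at $q\in P(u)$ iff it is true at $g(q)$. By (a) this is a valuation. By (a), (b) and induction on formulas, the type of $q$ is $\tp(g(q))$. Hence $\varphi$ is false at the points of the last block, which are sent to $r_i$. But $u$ is a balanced factor of $\Omega$, so $P(u)$ validates $\Lf$ by Lemma \ref{Lem:factor}. This is a contradiction.
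\end{proof}

Let $j$ be given by the Claim. Then the $j+1$ levels preceding the holes of $G_j$ are $\Sigma$-free, and they are at least two apart. If $k$ is $\Sigma$-free and $k'\geq k+2$, then (L1) gives
\[
\tp(x_{k',0})\subseteq\tp(x_{k,0})\cap\tp(x_{k,1})\subsetneq\tp(x_{k,0}).
\]
Moreover, the types occurring at a $\Sigma$-free level are nonempty. Hence $j+1\leq N$. A level preceding a hole of $G_j$ is followed by $\ee$, so it is critical. We have shown that
\begin{equation}\label{Eq:key}
z=r_i\text{ for some }i<N,\text{ and }v\text{ has a critical level }<k_N.
\end{equation}

If $v$ takes its values in $\A_N$, all the levels $<k_N$ are flat, so \eqref{Eq:key} is impossible. Therefore $\varphi\in\LL_N$.

In general, \eqref{Eq:key} and Lemma \ref{Lem:rigid} imply that the rungs of level $k_N$ are solitary under $v$. Let $\sigma(p_a)$ be the de Jongh formula of $x_{k_N,a}$ under $v$. Its value under $v$ is $v_N(p_a)$. As $z=r_i$ has theory $T_N$ under $v_N$, condition \eqref{Eq:recover} holds. Since the upsets $\up x_{k_N,a}$ are finite and independent of $v$, only finitely many substitutions $\sigma$ arise as $v$ varies. Thus $\varphi$ recovers $T_N$.
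\end{proof}

\begin{Proposition}\label{Prop:proper}
$\LL_N\subsetneq\Lf$ for every $N\in\N$.
\end{Proposition}

\begin{proof}
The inclusion follows from Proposition \ref{Prop:prelocal}. By Lemma \ref{Lem:bound}(ii), there is $j\geq N$ such that $h(y_j)>b(3)+1$ under $v_N$. Let
\[
\delta:=\psi_{y_j}\vee\psi_{y_{j+1}},
\]
where the de Jongh formulas are computed under $v_N$. As $\delta$ is false at $r_0$ under $v_N$, we have $\delta\notin\LL_N$. It remains to prove that $\delta\in\Lf$.

Suppose the contrary. Then $\delta$ is false at some $z\in P(\Omega)$ under some valuation $v$. As $\up z$ is a finite clopen upset, we may assume that $v$ is a valuation on $\X$. There are $y',y''\geq z$ whose theories under $v$ are those of $y_j$ and $y_{j+1}$ under $v_N$. Since $h(y')>b(3)$, the valuation $v$ has a critical level by Lemma \ref{Lem:bound}(i).

In each of the two models, call a point $x\in P(\Omega)$ \emph{deep} when $h(x)$ is at least the common value $h(y_j)=h(y')$. By Lemmas \ref{Lem:rigid} and \ref{Lem:bound}(ii), in each model the deep points are solitary and $h-\lev$ is constant on them. They are the points of level $\geq k_j+1$ under $v_N$, and those of level $\geq l:=\lev(y')$ under $v$. By Lemma \ref{Lem:theories}(i), equality of theories therefore defines an order isomorphism $f$ from the deep points of $\up y_{j+1}$ onto the deep points of $\up y''$. It shifts all levels by $l-(k_j+1)$.

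Every rung of level $k$, with $k_j+1\leq k\leq k_{j+1}$, lies above a point of $\up y_{j+1}$ of level $k+1$. On the other hand, no tooth lies above a point of the next level, because $\oo\cc$ is not a factor of $\Omega$. Hence $f$ maps the three rungs of each of these levels onto the three rungs of the corresponding level. Now, the letter at a position $k$ is some $\tl_a$ iff a rung of level $k$ lies below all the rungs of level $k-1$. It follows that $\Omega_{l+1}\dots\Omega_{l+|G_j|}$ is similar to $G_j$.

Furthermore, $y_j$ is solitary and not above $y_{j+1}$. Thus $y_{j+1}\not\sqsubseteq y_j$, and so $y''\nleq y'$. As all the rungs of level $l$ lie above $y''$, the point $y'$ is the tooth $d_l$. Since $\lev(z)\geq\lev(y'')>l$, we have $z<d_l$, and so $d_l$ is closed. Hence $\Omega_l$ is a matched occurrence of $\oo$, contradicting Lemma \ref{Lem:word}(ii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:main} and \ref{Thm:A}]
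By Proposition \ref{Prop:proper}, $\LL\subseteq\LL_0\subsetneq\Lf$. The trichotomy is Proposition \ref{Prop:prelocal}. Suppose that $\LL\subseteq\LL'\subsetneq\Lf$, and choose $\varphi\in\Lf\smallsetminus\LL'$. By Proposition \ref{Prop:key}, there is $N$ such that $\varphi$ belongs to $\LL_N$ and recovers $T_N$. By Proposition \ref{Prop:recover}, $\LL'$ is Kripke incomplete and contained in $\LL_N$. The inclusion is proper because of $\varphi$, and $\LL_N\subsetneq\Lf$ by Proposition \ref{Prop:proper}. This establishes Theorem \ref{Thm:main}.

In particular, $\LL$ and all the $\LL_N$ are Kripke incomplete. An extension of $\LL$ without the fmp is neither locally tabular nor equal to $\Lf$. So it is properly contained in some $\LL_N$, which proves Theorem \ref{Thm:A}.
\end{proof}

\begin{Corollary}\label{Cor:modal}
No property that is implied by the fmp and implies Kripke completeness is bounded among the si-logics, or among the normal extensions of $\mathsf{K}$, $\mathsf{K4}$, $\mathsf{S4}$ or $\mathsf{Grz}$.
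\end{Corollary}

\begin{proof}
The logic $\LL$ lacks such a property. An extension of $\LL$ lacking it lacks the fmp, and therefore has a proper extension that is Kripke incomplete and so lacks the property too. The Blok--Esakia isomorphism from the lattice of si-logics onto that of normal extensions of $\mathsf{Grz}$ preserves the fmp and reflects Kripke completeness \cite[Sec.\ 9.6]{CZ}. Hence the same argument applies to the image of $\LL$.
\end{proof}

\section{A logic bounding Kripke completeness}

To prove Theorem \ref{Thm:B}, we use the formulas of bounded width
\[
\mathit{bw}_m:=\bigvee_{i=0}^{m}\Big(q_i\to\bigvee_{j\ne i}q_j\Big)
\]
and the following result of Sobolev \cite{Sobolev} (see also \cite[Sec.\ 10.4]{CZ}).

\begin{Theorem}\label{Thm:Sobolev}
Every si-logic that contains some $\mathit{bw}_m$ is Kripke complete.
\end{Theorem}

From now on, $\X:=\X(w)$ for the suitable word $w:=\oo R_0\,\oo R_0\,\oo R_0\cdots$, and the notation of Section \ref{Sec:recover} refers to this space. Here $k_j=5j$, and no tooth is closed.

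Under $v_0$ all points are solitary. For positive levels this is Lemma \ref{Lem:rigid}. The four points of level $\leq0$ have distinct nonempty colors, and the points outside $P(w)$ have empty color and are distinguished by the formulas $\psi_{y_j}$. Hence $\A_0=\X^\ast$ and $\LL_0=\Log\X$.

Moreover, $T_j=T_0$ for all $j$. To see this, consider the map $\X\to\X$ that fixes $\infty$, sends $x_{5j+k,a}$, $y_{j+k}$ and $r_{j+k}$ to $x_{k,a}$, $y_k$ and $r_k$, sends the other $r_i$ to $r_0$, and sends the remaining points to $\top$. It is an Esakia morphism that fixes $r_0$ and pulls $v_0$ back to $v_j$.

\begin{Proposition}\label{Prop:width}
For every $n$ there is $m(n)$ such that every substitution instance of $\mathit{bw}_{m(n)}$ with at most $n$ variables recovers $T_0$.
\end{Proposition}

\begin{proof}
Let $c:=c(n)$, $t:=c+2^n(c+1)$ and $m(n):=t+7$. Consider such an instance $\varphi$, let $\Sigma$ be its set of subformulas, and suppose that $\varphi$ is false at $z\in X$ under a valuation $v$. Then $\up z$ contains $t+8$ points with pairwise incomparable types. By (L1), at most six of them are rungs. At most one lies in the chain formed by $\top$, $\infty$ and the $r_j$. So at least $t+1\geq2$ of them are teeth. Hence $z=r_i$ for some $i$, and the teeth $y_j$ with $j\geq i$ have more than $t$ types.

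\begin{Claim}
Some level $k\geq k_i$ is $\Sigma$-free.
\end{Claim}

\begin{proof}[Proof of the Claim]
Otherwise, by Lemma \ref{Lem:collapse}, all but at most $c$ of the levels $\geq k_i$ are $\Sigma$-calm. As no tooth is closed, a $\Sigma$-calm level has the same type as the preceding one. Thus the $\Sigma$-flat levels $\geq k_i$ have at most $c+1$ types. The type of a tooth at a $\Sigma$-calm level is determined by its color and by the type of the preceding level. Hence the $y_j$ with $j\geq i$ have at most $t$ types, a contradiction.
\end{proof}

Let $\tau(p_a)$ be the disjunction of $\Sigma\smallsetminus\tp(x_{k,a})$, and define $v'(p_a):=v(\tau(p_a))$. Under $v'$, the variable $p_a$ is false exactly at the points whose type is included in $\tp(x_{k,a})$. So $k$ is critical for $v'$. By (L2), all the points strictly above its rungs satisfy $p_0,p_1,p_2$, and are therefore equivalent to $\top$.

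Let $j$ be least such that $k_j>k$. Then $j>i$ and $k_j\leq k+5$. Under $v'$, each rung $x_{k_j,a}$ is solitary by Lemma \ref{Lem:rigid}, and its upset meets at most $19$ classes. Let $\rho(p_a)$ be its de Jongh formula under $v'$, and let $\sigma:=\tau\circ\rho$. The value of $\sigma(p_a)$ under $v$ is $v_j(p_a)$, and the theory of $z=r_i$ under $v_j$ is $T_j=T_0$. Thus \eqref{Eq:recover} holds with $N=0$.

There are finitely many possibilities for $\tau$, because $\Sigma$ is finite. There are finitely many for $\rho$ by Lemma \ref{Lem:theories}(iv). Hence $\varphi$ recovers $T_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:B}]
The points $y_j$ form an infinite antichain above $r_0$, and their principal upsets are clopen. So $\X$ refutes $\mathit{bw}_{m(3)}$. As $\X^\ast=\A_0$ is three-generated, $\Log\X$ omits an instance of this formula in three variables. By Propositions \ref{Prop:width} and \ref{Prop:recover}, $\Log\X$ is Kripke incomplete.

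Let $\LL'$ be a proper extension of $\Log\X=\LL_0$. By the same propositions, for each $n$ it contains all the instances of $\mathit{bw}_{m(n)}$ with at most $n$ variables. Thus the $n$-generated free algebra of its variety validates $\mathit{bw}_{m(n)}$, and the logic of this algebra is Kripke complete by Theorem \ref{Thm:Sobolev}. As $\LL'$ is the intersection of these logics over all $n$, it is Kripke complete as well.
\end{proof}

\end{document}
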